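\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newenvironment{definition}{\begin{defin}\rm}{\end{defin}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{The Domain of Convergence of the Star Product for Complex Grassmann Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine where Schirmer's star product on the complex Grassmann manifolds can be summed for real analytic functions. The invariant Stein neighbourhoods of a Grassmann manifold in its complexification are described by sets of principal angles. If two functions are holomorphic up to the angles $\alpha$ and $\beta$, a rearrangement of the series for their product converges up to the angles $\alpha+\beta-\pi/2$, and it gives the Borel sum of the formal product. This addition law is exact for every pair of such neighbourhoods and for every value of the deformation parameter which is not a pole. It extends to all irreducible compact Hermitian symmetric spaces.
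\end{abstract}

\section{Introduction}

Deformation quantization, which goes back to F. Berezin \cite{Ber75} and to F. Bayen {\it et al.} \cite{BFFLS78}, replaces the product of functions on a phase space by an associative formal power series in a parameter $\lambda$. Since $\lambda$ stands for Planck's constant, one wants to know for which functions this series has a sum.

On the Grassmann manifold $M=G_{p,q}(\C)$ of $p$-planes in $\C^n$, $n=p+q$, the question can be put to an explicit formula. Let $\pi$ send an $n\times p$ matrix $z$ of rank $p$ to its range, and fix $\mu>0$. Extending work of M. Bordemann {\it et al.} \cite{BBEW96} on the projective space, J. Schirmer \cite{Sch97} proved that a formal star product is defined, on $z^\dagger z=\mu$, by
\begin{equation}\label{Sch}
\pi^*(f*g)=\sum_{r=0}^\infty\frac{\mu^r}{r!}\sum_{|m|=r}\frac{1}{t_m(N+p)}
\big\langle e_m\,\partial_z^r\pi^*f,\;e_m\,\partial_{z^\dagger}^r\pi^*g\big\rangle,
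\qquad N:=\frac\mu\lambda .
\end{equation}
Here $m$ runs over the Young frames with at most $p$ rows, $e_m$ is the projector of $(\C^p)^{\otimes r}$ onto the symmetry class $m$, the bracket contracts all indices, and $t_m(c)=\prod_{(i,j)\in m}(c+j-i)$.

The known convergence results concern mainly functions without complex singularities. M. Cahen, S. Gutt and J. Rawnsley \cite{CGR93} treated representative functions. Functions holomorphic on the whole complexification $M_\C$ were treated by D. Kraus {\it et al.} \cite{KRSW19} for the disc, by C. Esposito, P. Schmitt and S. Waldmann \cite{ESW19} for the sphere, and by P. Schmitt and M. Sch\"otz \cite{SS22} for projective spaces. Schmitt \cite{Sch21} showed that these functions form a Fr\'echet algebra on every semisimple coadjoint orbit, for $\lambda$ outside a countable set. This is the strongest result known to us for Grassmann manifolds. In complex dimension one, M. Heins, A. Moucha, O. Roth and T. Sugawa \cite{HMRS23} added an asymptotic expansion and extended the product to certain modules over this algebra.

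We allow both factors to have singularities. For any two invariant Stein neighbourhoods $D_1,D_2\subset M_\C$ of $M$ we find the exact domain $D_1\circ D_2$ on which all products of a function holomorphic on $D_1$ with one holomorphic on $D_2$ exist. It is given by the rule $\theta=\alpha+\beta-\pi/2$ for the principal angles (Proposition \ref{main}). The case $D_1=D_2=M_\C$ is Schmitt's theorem for $M$. The model for the result is Hadamard's multiplication theorem for power series, and the main tools are the expansions of L. K. Hua \cite{Hua63} and of J. Faraut and A. Kor\'anyi \cite{FK90}.

The plan is the following. In the next section we show that (\ref{Sch}) diverges even for most representative functions, and we rearrange it. The third section describes the domains and uses the projective space to guess the answer. Convergence rests on an estimate proved in the fourth section. In the fifth we construct functions showing that the estimate is sharp, and we state the main result. The last section extends it to the other Hermitian symmetric spaces.

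\section{The resummation of the star product}

We first collect some facts from \cite{Hua63,FK90}. Under $Gl(p,\C)\times Gl(q,\C)$ the polynomials on $q\times p$ matrices split into inequivalent irreducible subspaces $\Pol_\nu$, one for each frame $\nu$ with at most $\min(p,q)$ rows. The space $\Pol_\nu$ is generated by $\Delta_\nu=\prod_j\Delta_j^{\nu_j-\nu_{j+1}}$, where $\Delta_j$ is the $j$-th leading principal minor. We write $F_\nu$ for the components of a power series $F$. Polynomials $F(w)$ on $q\times p$ matrices are paired with power series $G(v)$ on $p\times q$ matrices by $\langle F,e^{\tr(w\,\cdot)}\rangle=F(w)$. We put $\|F\|^2=\langle F,F^*\rangle$ with $F^*(v)=\overline{F(v^\dagger)}$, and
\[
\langle F,G\rangle_s:=\sum_\nu\frac{\langle F_\nu,G_\nu\rangle}{t_\nu(s)} .
\]
Let $\B$ be the closed unit ball of the operator norm. All measures below have total mass one.
\begin{itemize}
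\item[(F1)] $\langle F,\det(1-w\,\cdot)^{-s}\rangle=t_\nu(s)F(w)$ for $F\in\Pol_\nu$.
\item[(F2)] $\langle F,G\rangle_s=\int F(W)G(W^\dagger)\,d\sigma_s(W)$. For $s>p+q-1$ the measure $\sigma_s$ is proportional to $\det(1-W^\dagger W)^{s-p-q}dW$ on $\B$. For $s=q\ge p$ it is the invariant measure on $\{W^\dagger W=1\}$.
\item[(F3)] For $F\in\Pol_\nu$ and an integer $N\geq\nu_1$, the mean of $|F|^2$ with respect to $\det(1+w^\dagger w)^{-N-n}dw$ is $(-1)^{|\nu|}\|F\|^2/t_\nu(-N)$.
\end{itemize}

We identify $M$ with the Hermitian projectors $P=z(z^\dagger z)^{-1}z^\dagger$. Then $M_\C$ consists of all idempotents of rank $p$. The representative functions are the polynomials in the entries of $P$. Through each $P\in M_\C$ pass two affine subspaces contained in $M_\C$, and we restrict $f$ and $g$ to them:
\[
F(X)=f(P-X),\quad X=(1-P)XP,\qquad G(Y)=g(P+Y),\quad Y=PY(1-P).
\]
The spaces of the $X$ and of the $Y$ are dual under $\tr XY$. Hence
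\[
C_\nu(f,g)(P):=\langle F_\nu,G_\nu\rangle
\]
defines an invariant holomorphic bidifferential operator. For smooth functions on $M$ one reads $F$ and $G$ as formal Taylor series.

\begin{lemma}\label{resum}
As a formal power series in $\lambda$, the product (\ref{Sch}) equals
\begin{equation}\label{star}
f*g\,(P)=\langle F,G\rangle_{-N}=\sum_\nu\frac{C_\nu(f,g)(P)}{t_\nu(-N)} .
\end{equation}
\end{lemma}

The right hand side is not new. B. Dolan and O. Jahn \cite{DJ03} found it for $p=2$ and integer $N$. In general it results from inserting (F1) into the construction of A. Alekseev and A. Lachowska \cite{AL05}. We derive it from (\ref{Sch}) because the derivation also decides when (\ref{Sch}) converges.

\medskip
\begin{pf}
By invariance we work at $z=\mu^{1/2}\binom10$, that is at $P_0=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Keep $z^\dagger$ fixed and add $\mu^{1/2}u$ to $z$, where $u=\binom{u_1}{u_2}$. This adds the lower left block $u_2(1+u_1)^{-1}$ to $P_0$. Accordingly put
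\[
\hat F(u)=F\big(u_2(1+u_1)^{-1}\big),\qquad \hat G(u')=G\big((1+u_1')^{-1}u_2'\big).
\]
The form $(F,G)\mapsto\langle\hat F_m,\hat G_m\rangle$, taken on $n\times p$ matrices, is $U(p)\times U(q)$-invariant and is nonnegative for $G=F^*$. By Schur's lemma it equals $\sum_{|\nu|\le|m|}\gamma_{m\nu}\langle F_\nu,G_\nu\rangle$ with constants $\gamma_{m\nu}\ge0$. In view of the sign in the definition of $F$, the series (\ref{Sch}) reads
\begin{equation}\label{double}
\sum_m\sum_\nu\frac{\gamma_{m\nu}}{t_m(c)}\,(-1)^{|\nu|}C_\nu(f,g),\qquad c=N+p .
\end{equation}

Let $F\in\Pol_\nu$ with $\|F\|=1$, and let $N$ be a large integer. By (F2), $\sum_m\gamma_{m\nu}/t_m(c)$ is the mean of $|\hat F|^2$ with respect to $\det(1-u^\dagger u)^{c-n-p}du$. Substitute
\[
u_2=w(1+u_1),\qquad 1+u_1=S^{-1/2}AS^{-1/2},\qquad S=1+w^\dagger w .
\]
Then $1-u^\dagger u=S^{-1/2}(A+A^\dagger-A^\dagger A)S^{-1/2}$ and $du=(\det S)^{-2n}|\det A|^{2q}\,dA\,dw$. Integration over $A$ leaves a multiple of $(\det S)^{-N-n}dw$, so (F3) gives
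\begin{equation}\label{gauss}
\sum_m\frac{\gamma_{m\nu}}{t_m(N+p)}=\frac{(-1)^{|\nu|}}{t_\nu(-N)} .
\end{equation}
Fix a value $c_0$ for which this holds. For $c\ge c_0$ and $|m|>r$ we have $t_m(c_0)/t_m(c)\le\big(\frac{c_0+r}{c+r}\big)^{r+1}$, so the terms with $|m|>r$ add up to $O(c^{-r-1})$. Therefore (\ref{gauss}) is also an identity of formal series in $1/N$, and it turns (\ref{double}) into (\ref{star}).
\end{pf}

By the Cartan--Helgason theorem \cite{Hel84}, $L^2(M)$ is the sum of inequivalent irreducible spaces $V_k$. Here $V_k$ is spanned by the translates of the function $\Delta_k$ of the lower left block of $P$.

\begin{corollary}\label{finite}
Let $0<\lambda\le\infty$ and $f\in C^\infty(M)$. The series (\ref{Sch}) for $f*\bar f$ converges at every point if and only if $f$ lies in the finite dimensional space $\bigoplus_{k_1<N+1}V_k$.
\end{corollary}

\begin{pf}
Both sides of (\ref{gauss}) are bounded and holomorphic in a right half plane and agree at its integers, so they agree throughout it. For $c>p-1$ each $1/t_m(c)$ is the Laplace transform of a positive measure, and hence so is the left side. By Landau's theorem the abscissa of convergence of such a transform is a singular point. Thus for $N\geq0$ the left side is finite exactly if $N>\nu_1-1$. All terms of (\ref{double}) are nonnegative for $g=\bar f$. So the series converges everywhere if and only if $F_\nu=0$ at every point for all $\nu$ with $\nu_1\ge N+1$.

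This condition defines a closed invariant subspace of $C^\infty(M)$. It does not contain $V_k$ for $k_1\ge N+1$, since the generator of $V_k$ has $F=\pm\Delta_k$ at $P_0$. On the other hand, for any translate of the generator and at any point, $F$ is a product of $k_1$ minors of matrices of the form $A+A'wA''$. It therefore has degree at most $k_1$ on every line whose direction has rank one. The polynomials with this property form an invariant space which does not contain $\Delta_\nu$ for $\nu_1>k_1$. Hence $F_\nu=0$ for these $\nu$.
\end{pf}

In particular, although each term of (\ref{Sch}) is finite in the ``strong quantum limit'' $\lambda=\infty$ of \cite{Sch97}, the series for $f*\bar f$ then converges on $M$ only for constant $f$.

From now on we use (\ref{star}). It terminates if $f$ or $g$ is a polynomial. The map $P\mapsto1-P^t$ from $G_{p,q}(\C)$ to $G_{q,p}(\C)$ sends $X,Y$ to $-X^t,-Y^t$ and so preserves every $C_\nu$. This is the duality of star algebras expected in \cite{Sch97}, and it allows us to assume $p\le q$. The denominators in (\ref{star}) vanish on
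\[
\Sigma=\{1-p,\;2-p,\;3-p,\ldots\}.
\]
Each $N\in\Sigma$ is a true pole, because the generator $f$ of $V_k$ has $f*\bar f(P_0)=\pm\|\Delta_k\|^2/t_k(-N)$. For $N\notin\Sigma$ the polynomials form an associative algebra, since associativity is an identity between rational functions of $N$ which holds formally.

\section{The invariant domains and the projective space}

A vector in $\R^p$ will also denote the corresponding diagonal matrix, filled up with zeros to the format required. Functions of vectors and inequalities between them are meant componentwise, and ``decreasing'' is meant in the weak sense.

Every $P\in M_\C$ is unitarily conjugate to exactly one matrix
\begin{equation}\label{normal}
\begin{pmatrix}1&T\\0&0\end{pmatrix},\qquad T=\tan\theta,\qquad \frac\pi2>\theta_1\ge\ldots\ge\theta_p\ge0 .
\end{equation}
The $\theta_i=\theta_i(P)$ are the principal angles between the ranges of $P$ and $P^\dagger$. Define $\tau(\theta)$ by $\sinh\tau=\tan\theta$, and write $\tau(P)=\tau(\theta(P))$. The $p$ largest singular values of $2P-1$ are the $e^{\tau_i(P)}$. We call a set or a function on $\R^p$ {\it symmetric} if it is invariant under permutations and sign changes of the coordinates.

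\begin{definition}
A {\it tube} is a set $D=\{P\mid\tau(P)\in\Omega\}$, where $\Omega\subset\R^p$ is nonempty, open, convex and symmetric. Its set of angles is $\Theta=\{\alpha\in[0,\frac\pi2)^p\mid\tau(\alpha)\in\Omega\}$. For two tubes we put
\begin{equation}\label{law}
D_1\circ D_2:=\Big\{P\;\Big|\;\theta(P)\le\alpha+\beta-\frac\pi2\ \mbox{ for some }\alpha\in\Theta_1,\ \beta\in\Theta_2\Big\}.
\end{equation}
\end{definition}

By a theorem of M. Lassalle \cite{Las78}, the tubes are exactly the $U(n)$-invariant Stein domains in $M_\C$ containing $M$. Let $\Hol(D)$ be the Fr\'echet space of holomorphic functions on $D$. Its $U(n)$-finite vectors are the polynomials, which are therefore dense.

An element of $\Theta$ stays in $\Theta$ when its entries are lowered. Hence $D_1\circ D_2\subset D_1\cap D_2$, and one may demand equality in (\ref{law}). Since $e^{-\tau(\theta)}=\tan(\frac\pi4-\frac\theta2)$, the inequality in (\ref{law}) is equivalent to
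\[
e^{|\tau|-\tau'}+e^{|\tau|-\tau''}+e^{-\tau'-\tau''}\le1,\qquad(\tau,\tau',\tau'')=(\tau(P),\tau(\alpha),\tau(\beta)).
\]
This is a convex condition, so $D_1\circ D_2$ is again a tube or is empty. The operation $\circ$ adds the complementary angles $\frac\pi2-\alpha$ and $\frac\pi2-\beta$, and is therefore associative.

The case $p=1$ shows why complementary angles should add. For $f_A(P)=(\tr AP)^N$ the series (\ref{star}) is the binomial series
\[
\sum_r\binom Nr(\tr AP\,\tr A'P)^{N-r}\big(\tr PA(1-P)A'\big)^r
\]
of $f_{AA'}$. Take $A=\mathrm{diag}(e^{i\varphi},e^{-i\varphi},\ldots,e^{-i\varphi})$ with $0<\varphi<\frac\pi2$. Then $\tr AP=\cos\varphi+i(2P_{11}-1)\sin\varphi$, and $|2\,\mathrm{Im}\,P_{11}|\le\tan\theta(P)$. The first singularity of $f_A$ occurs at the angle $\frac\pi2-\varphi$, and the angles $\varphi$ add when two such rotations are multiplied. For $p>1$ a tube is no longer determined by one number, and other extremal functions will be needed.

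\section{The estimate for Grassmann manifolds}

Let $P$ be in the normal form (\ref{normal}). We parametrize the two affine spaces through $P$ by
\[
X(w)=\binom{-T}{1}\,w\,(1,\;T),\qquad Y(v)=\begin{pmatrix}0&v\\0&0\end{pmatrix},
\]
so that $\tr X(w)Y(v)=\tr wv$. For positive numbers $y_0,y_1,\ldots,y_p$ let $\delta_y$ multiply the entry $(i,j)$ of a $q\times p$ or $p\times q$ matrix by $\sqrt{y_iy_j}$, where $y_i:=y_0$ for $i>p$. These maps preserve each $\Pol_\nu$, they satisfy $\langle F\circ\delta_y,G\rangle=\langle F,G\circ\delta_y\rangle$, and $\delta_y\B\subset\B$ for $y\le1$. We set $T_0=0$.

\begin{lemma}\label{slice}
The entries of $\tan\theta(P+Y(v))$ are the singular values of $T+v$. Those of $\tan\theta(P-X(w))$ are the singular values of $T+\delta_{1+T^2}w$.
\end{lemma}

\begin{pf}
The first statement is clear. Let $u$ act as $\left(\begin{smallmatrix}\cos\theta_j&-\sin\theta_j\\ \sin\theta_j&\cos\theta_j\end{smallmatrix}\right)$ in each coordinate plane $(j,p+j)$ and fix the remaining coordinates. Multiplying out gives
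\[
u^\dagger\big(P-X(w)\big)u=\begin{pmatrix}1&0\\-T-\delta_{1+T^2}w&0\end{pmatrix},
\]
and transposition preserves the angles.
\end{pf}

For $y_0=1$ we introduce the affine maps $\Phi_yW=1-y+\delta_yW$, which satisfy $\Phi_y\Phi_{y'}=\Phi_{yy'}$. If $y\le1$, the Cauchy--Schwarz inequality applied to each component gives
\begin{equation}\label{contr}
\|(\Phi_yW)\eta\|^2\le\|(1-y)^{1/2}\eta\|^2+\|Wy^{1/2}\eta\|^2,\qquad\eta\in\C^p .
\end{equation}
In particular $\Phi_y\B\subset\B$.

\begin{lemma}\label{ball}
Let $b_1\ge\ldots\ge b_p=b_0$ and $b>T$. For every polynomial $F$ and every $W\in\B$, the number $|F(T+\delta_{b-T}W)|$ is at most the maximum of $|F|$ over the matrices whose decreasingly ordered singular values are $\le b$.
\end{lemma}

\begin{pf}
We have $T+\delta_{b-T}W=\delta_bZ$ with $Z=\Phi_{1-T/b}W\in\B$. Let $\hat b$ be the $q\times q$ matrix $\mathrm{diag}(b_1,\ldots,b_p,b_0,\ldots,b_0)$. The function $\zeta\mapsto F(\hat b^\zeta Zb^{1-\zeta})$ is bounded and holomorphic for $0\le\mathrm{Re}\,\zeta\le1$, and equals $F(\delta_bZ)$ at $\zeta=\frac12$. On the boundary lines its argument is the product of a contraction with $b$ or $\hat b$, so it has singular values $\le b$. The three lines theorem completes the proof.
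\end{pf}

For decreasing $\alpha$ put $\|f\|_\alpha=\max\{|f(Q)|\mid\theta(Q)\le\alpha\}$.

\begin{lemma}\label{est}
Let $\alpha,\beta\in(0,\frac\pi2)^p$ be decreasing and larger than $\theta=\theta(P)$. Then for all polynomials $f,g$
\begin{equation}\label{bound}
|C_\nu(f,g)(P)|\le t_\nu(q)\,\omega^{|\nu|}\,\|f\|_\alpha\|g\|_\beta,\qquad
\omega=\max_i\frac{\cos\alpha_i\cos\beta_i}{\sin(\alpha_i-\theta_i)\sin(\beta_i-\theta_i)} .
\end{equation}
The $i$-th quotient increases strictly with $\theta_i$ and equals $1$ for $\theta_i=\alpha_i+\beta_i-\frac\pi2$.
\end{lemma}

\begin{pf}
Put $a=\tan\alpha$, $b=\tan\beta$, $a_0=a_p$, $b_0=b_p$ and
\begin{equation}\label{scaled}
F'=F\circ\delta_{(a-T)/(1+T^2)},\qquad G'=G\circ\delta_{b-T}.
\end{equation}
By the two preceding lemmas $|F'|\le\|f\|_\alpha$ and $|G'|\le\|g\|_\beta$ on $\B$. The numbers
\[
\omega_i=\frac{1+T_i^2}{(a_i-T_i)(b_i-T_i)}
\]
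are the quotients in (\ref{bound}) for $i\ge1$, and $\omega_0\le\omega_p$. With $y_i=\omega_i/\omega\le1$ we obtain
\[
C_\nu(f,g)(P)=\omega^{|\nu|}\big\langle(F'\circ\delta_y)_\nu,G'_\nu\big\rangle .
\]
By (F2) the bracket is $t_\nu(q)$ times an integral with respect to $\sigma_q$, and passing to the $\nu$-component is an orthogonal projection in $L^2(\sigma_q)$. The Cauchy--Schwarz inequality gives (\ref{bound}).
\end{pf}

The angles in (\ref{law}) need not be decreasing. The next lemma removes this difficulty, and it also provides the exponents of the extremal functions.

\begin{lemma}\label{convex}
Let $D_1,D_2$ be tubes and $P\in M_\C$. There are decreasing $\alpha,\beta\in(0,\frac\pi2)^p$ with $\alpha+\beta=\theta(P)+\frac\pi2$ which can be chosen as follows.
\begin{itemize}
\item[(i)] If $P\in D_1\circ D_2$, then $\alpha\in\Theta_1$ and $\beta\in\Theta_2$.
\item[(ii)] If $P\notin D_1\circ D_2$ and nonempty compact convex symmetric sets $\Lambda_j\subset\Omega_j$ are given, then there are decreasing vectors $\kappa,\ell>0$ with $\kappa\cos\beta=\ell\cos\alpha$ and
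\[
\max_{\tau\in\Lambda_1}\kappa\cdot\tau<\kappa\cdot\tau(\alpha),\qquad
\max_{\tau\in\Lambda_2}\ell\cdot\tau<\ell\cdot\tau(\beta).
\]
\end{itemize}
\end{lemma}

\begin{pf}
Let $\theta=\theta(P)$. In case (i) write $\theta+\frac\pi2=\alpha'+\beta'$ with $\alpha'\in\Theta_1$, $\beta'\in\Theta_2$, and let $\Lambda_1,\Lambda_2$ be the symmetric convex hulls of $\tau(\alpha')$ and $\tau(\beta')$. In both cases put
\[
\phi_j(\tau)=A\,\mathrm{dist}(\tau,\Lambda_j)^2+\varepsilon|\tau|^2 .
\]
These functions are $C^1$, strictly convex and symmetric. For small $\varepsilon$ and large $A$ we have $\phi_j<1$ on $\Lambda_j$ and $\phi_j\ge1$ outside $\Omega_j$. Now minimize
\[
\max\big(\phi_1(\tau(\alpha)),\phi_2(\tau(\beta))\big),\qquad\beta=\theta+\frac\pi2-\alpha,
\]
over the box $\theta<\alpha<\frac\pi2$. A minimum exists, since the function tends to infinity at the boundary.

By strict convexity and symmetry the vectors $\kappa=\nabla\phi_1(\tau(\alpha))$ and $\ell'=\nabla\phi_2(\tau(\beta))$ have positive entries. The gradients with respect to $\alpha$ of the two competing functions are $\kappa/\cos\alpha$ and $-\ell'/\cos\beta$. Neither vanishes, so at the minimum the two values are equal and the gradients have opposite directions. Hence $\kappa/\cos\alpha=\ell/\cos\beta$ for a positive multiple $\ell$ of $\ell'$.

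Strict convexity and symmetry also show that $\kappa_i-\kappa_j$ has the sign of $\alpha_i-\alpha_j$. The same then holds for $\kappa_i/\cos\alpha_i-\kappa_j/\cos\alpha_j$, and likewise for $\ell$ and $\beta$. Thus $\alpha_i-\alpha_j$ and $\beta_i-\beta_j$ have the same sign, which is that of their sum $\theta_i-\theta_j$. So all four vectors are decreasing.

In case (i) the minimum is less than $1$, which proves the claim. In case (ii) it is at least $1$, since otherwise $P\in D_1\circ D_2$. Then $\kappa\cdot(\tau-\tau(\alpha))\le\phi_1(\tau)-\phi_1(\tau(\alpha))<0$ on $\Lambda_1$, and the same argument applies to $\ell$.
\end{pf}

\section{The extremal functions and the addition law}

For complex $N$ the terms of (\ref{star}) have varying phases. To exclude cancellation we write the product of two suitable polynomials as a single integral, in which $N$ enters only through the amplitude.

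\begin{lemma}\label{sharp}
Let $N\notin\Sigma$ and $P\notin D_1\circ D_2$. Then $f*g(P)$ is unbounded on the pairs of polynomials in any neighbourhood of zero in $\Hol(D_1)\times\Hol(D_2)$.
\end{lemma}

\begin{pf}
We may assume that $P$ is in normal form. We may also assume that the neighbourhood is given by bounds on the sets $\{Q\mid\tau(Q)\in\Lambda_j\}$, with $\Lambda_j$ as in Lemma \ref{convex}\,(ii). Take $\alpha,\beta,\kappa,\ell$ from that lemma. For a large integer $r$ consider the frames $k=\lfloor r\kappa\rfloor$ and $l=\lfloor r\ell\rfloor$.

{\it The functions.} Let $u$ act as $\left(\begin{smallmatrix}\cos\psi_j&\sin\psi_j\\-\sin\psi_j&\cos\psi_j\end{smallmatrix}\right)$ in the planes $(j,p+j)$, where $\psi=\frac\pi4-\frac\beta2$. Denote the upper right block of $Q$ by $Q_+$ and put
\[
g(Q)=e^{-l\cdot\tau(\beta)}\Delta_l\big(2(u^\dagger Qu)_+\big).
\]
A $j\times j$ minor of $u^\dagger(2Q-1)u$ is bounded by the product of the $j$ largest singular values. Hence
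\begin{equation}\label{growth}
|g(Q)|\le e^{\,l\cdot(\tau(Q)-\tau(\beta))},
\end{equation}
which is exponentially small in $r$ for $\tau(Q)\in\Lambda_2$. For $Q=P_0+Y(v)$ the leading $p\times p$ block of $2(u^\dagger Qu)_+$ is that of $\delta_{2\cos^2\psi}(v+\tan\psi)$. Since $2\cos^2\psi=e^{\tau(\beta)}\cos\beta$ and $\tan\psi=1/\cos\beta-\tan\beta$, the function $G'$ of (\ref{scaled}) is
\[
G'=\Delta_l\circ\Phi_y,\qquad y=(\tan\beta-T)\cos\beta=\frac{\cos\alpha}{\cos\theta} .
\]
Define a function in the same way from $k$ and $\alpha$. Let $f$ be its pullback under the map consisting of the conjugation in Lemma \ref{slice}, conjugation by $2P_0-1$, and transposition. This map preserves angles, so $f$ is exponentially small for $\tau(Q)\in\Lambda_1$. Moreover
\[
F'=\Delta_k\circ\Phi_x,\qquad x=\frac{\cos\beta}{\cos\theta} .
\]
Note that $0<x,y<1$ and $\kappa x=\ell y$. It now suffices to show that $|f*g(P)|$ is bounded below by a negative power of $r$.

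{\it The integral.} The functions $F'$ and $G'$ depend only on the leading $p\times p$ block, and $\omega_1=\ldots=\omega_p=1$. The space $\Pol_\nu$ for this block is contained in $\Pol_\nu$ for the full matrices. Thus $f*g(P)=\langle F',G'\rangle_s$ with $s=-N$, the pairing being taken on $p\times p$ matrices.

For every polynomial $F$, power series $G$ and matrix $d$ we have
\begin{equation}\label{transl}
\big\langle F(\cdot+d),G\big\rangle_s=\Big\langle F,\;\det(1-dV)^{-s}\,G\big(V(1-dV)^{-1}\big)\Big\rangle_s .
\end{equation}
Indeed, both sides depend on a finite jet of $G$. By (F1) the jets of the functions $G(V)=\det(1-WV)^{-s}$ span all jets, and for such a function both sides equal $F(W+d)$.

Now $F'(W)=\Delta_k(\delta_x(W+d))$ with $d=1/x-1$. We apply (\ref{transl}), move $\delta_x$ to the second argument, and use (F2) with $q=p$. The result is
\begin{equation}\label{int}
f*g\,(P)=\frac{t_k(p)}{t_k(s)}\int_{U(p)}\overline{\Delta_k(U)}\;\Delta_l\big(Z(U)\big)\,\det\big(1-(1-x)U\big)^{-s}\,dU,
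\end{equation}
where
\[
Z(U)=\Phi_yR(U),\qquad R(U)=\big(\Phi_{1/x}(U^{-1})\big)^{-1}.
\]
The determinant in (\ref{int}) has no zero on $\B$, so $R$ and the amplitude are holomorphic near $\B$. By Stirling's formula the prefactor is bounded below in modulus by a negative power of $r$.

{\it The asymptotics.} Inequality (\ref{contr}) applied to $\Phi_x(R(U)^{-1})=U^{-1}$ shows that $R(U)^{-1}$ shortens no vector. Hence $R(U)\in\B$. With $\bar y=\max_{i\geq1}y_i<1$ we can write $Z=(1-\bar y)1+\bar yV$, where $V=\Phi_{y/\bar y}R(U)\in\B$. In the Hilbert--Schmidt norm this gives
\[
p\,|\det Z|^{2/p}\le\|Z\|_2^2\le p-\bar y(1-\bar y)\|1-V\|_2^2 .
\]
The map $U\mapsto V$ is bi-Lipschitz and fixes $1$. Since all minors of a contraction have modulus at most $1$, and $\ell_p>0$, there is an $\varepsilon>0$ such that for large $r$
\begin{equation}\label{peak}
\big|\overline{\Delta_k(U)}\,\Delta_l(Z)\big|\le|\det Z|^{l_p}\le e^{-\varepsilon r\|1-U\|_2^2}.
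\end{equation}
Write $U=e^{i\Xi}$ with $\Xi$ Hermitian. Then $Z=1+i\delta_{y/x}\Xi+O(\|\Xi\|^2)$. Near $\Xi=0$ we therefore have
\[
\overline{\Delta_k(U)}\,\Delta_l(Z)=\exp\big(r\Psi(\Xi)+O(\|\Xi\|)\big)
\]
uniformly in $r$, where $\Psi$ is smooth and independent of $r$, and $\Psi(0)=0$. The linear part of $\Psi$ is $i\sum_j(\ell_jy_j/x_j-\kappa_j)\Xi_{jj}$, which vanishes. By (\ref{peak}) its quadratic part $\Psi_2$ has negative definite real part.

Substitute $\Xi\to r^{-1/2}\Xi$ and use (\ref{peak}) for dominated convergence. Then $r^{p^2/2}$ times the integral in (\ref{int}) tends to a positive multiple of $(\det x)^{-s}\int e^{\Psi_2(\Xi)}d\Xi$. This Gaussian integral is not zero.
\end{pf}

A series $\sum c_rs^{-r}$ is called {\it Borel summable} if its transform $\sum_{r\ge1}c_r\zeta^{r-1}/(r-1)!$ continues holomorphically, with an exponential bound, to the points within some fixed distance of $[0,\infty)$. Its Borel sum is $c_0$ plus the Laplace transform of this function. We apply this notion with $s=-\mu/\lambda$. A property of pairs $(f,g)$ is called {\it generic} if it holds outside a meagre set.

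\begin{theorem}\label{main}
Let $D_1,D_2$ be tubes over $G_{p,q}(\C)$, let $D=D_1\circ D_2$, and let $N=\mu/\lambda\in\C\setminus\Sigma$.
\begin{itemize}
\item[(i)] For $f\in\Hol(D_1)$ and $g\in\Hol(D_2)$ the series (\ref{star}) converges absolutely and locally uniformly in $(P,N)\in D\times(\C\setminus\Sigma)$. It defines a continuous product
\[
\Hol(D_1)\times\Hol(D_2)\longrightarrow\Hol(D_1\circ D_2).
\]
For a third tube $D_3$ and $h\in\Hol(D_3)$ we have $(f*g)*h=f*(g*h)$ on $D_1\circ D_2\circ D_3$.
\item[(ii)] At every point of $D$ the formal product (\ref{Sch}) is Borel summable, and its Borel sum is (\ref{star}).
\item[(iii)] If $D\ne\emptyset$, then for a generic pair $f*g$ has no analytic continuation across any boundary point of $D$.
\item[(iv)] If $P\in(D_1\cap D_2)\setminus D$, then for a generic pair the series (\ref{star}) diverges at $P$, and the formal product is not Borel summable at $P$.
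\end{itemize}
\end{theorem}

\begin{pf}
(i) For $P\in D$ take $\alpha,\beta$ from Lemma \ref{convex}\,(i) and increase all their entries by a small constant, staying in $\Theta_1$ and $\Theta_2$. Then (\ref{bound}) holds near $P$ with a fixed $\omega<1$. The norms in it are continuous on $\Hol(D_1)$ and $\Hol(D_2)$, so by density it holds for all $f$ and $g$. By Stirling's formula $t_\nu(q)/|t_\nu(-N)|$ grows at most polynomially in $|\nu|$, locally uniformly in $N$. The number of frames of given size also grows polynomially. This proves convergence and continuity. Associativity carries over from the polynomials.

(ii) For $\nu\neq\emptyset$ and $\mathrm{Re}\,s>p$, the function $1/t_\nu(s)$ is the Laplace transform of the convolution $b_\nu$ of the functions
\[
e^{(i-1)\zeta}\,\frac{(1-e^{-\zeta})^{\nu_i-1}}{(\nu_i-1)!},\qquad\nu_i>0 .
\]
Within distance $\frac12$ of $[0,\infty)$ we have $|1-e^{-\zeta}|\le1$. Convolving along segments gives $|b_\nu(\zeta)|\le e^{p|\zeta|}/\prod_i(\nu_i-1)!$ there. Since $t_\nu(q)/\prod_i(\nu_i-1)!$ grows polynomially, (\ref{bound}) shows that $\sum_{\nu\ne\emptyset}C_\nu(f,g)(P)\,b_\nu$ converges in this region and is $O(e^{p|\zeta|})$. It is the Borel transform of the formal product, and it may be integrated term by term.

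(iii), (iv) For an integer $r\geq1$ consider the following conditions on $(f,g)$.
\begin{itemize}
\item[(a)] The restriction of $f*g$ to $O'$ extends holomorphically to $O$ with bound $r$. Here $O'\subset O\cap D$ and $O\not\subset D$ belong to a fixed countable base of nonempty connected open sets.
\item[(b)] The partial sums of (\ref{star}) at $P$, ordered by $|\nu|$, are bounded by $r$.
\item[(c)] The Borel transform at $P$ extends to the points within distance $1/r$ of $[0,\infty)$ with bound $re^{r|\zeta|}$.
\end{itemize}
Every exceptional pair satisfies one of these countably many conditions. Each condition defines a closed set, by Montel's theorem in the cases (a) and (c). Suppose that one of the sets has an interior point. By bilinearity the same condition, with four times the bound, then holds in a neighbourhood of $(0,0)$. So $f*g(P)$ is bounded on the polynomials in a neighbourhood of zero. In case (a) we take here any $P\in O\setminus D$, and in case (c) a large negative $N$. This contradicts Lemma \ref{sharp}, so all the sets are nowhere dense.
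\end{pf}

Let $\varrho(D)\le\frac\pi2$ be the supremum of the numbers $a$ with $(a,\ldots,a)\in\Theta$.

\begin{corollary}
Let $N\notin\Sigma$. The series (\ref{star}) converges on $M$ for all $f\in\Hol(D_1)$ and $g\in\Hol(D_2)$ if and only if $\varrho(D_1)+\varrho(D_2)>\frac\pi2$. For every tube $D$ the space $\Hol(D)$ is a bimodule over $\Hol(M_\C)$, and it is itself an algebra only for $D=M_\C$.
\end{corollary}

\begin{pf}
Two decreasing vectors with constant sum are constant. By Lemma \ref{convex}\,(i), $D_1\circ D_2$ is therefore nonempty exactly if $\varrho(D_1)+\varrho(D_2)-\frac\pi2$ is positive, and this number is then $\varrho(D_1\circ D_2)$. Thus $D\circ D=D$ forces $\varrho(D)=\frac\pi2$, that is $D=M_\C$. Finally $D\circ M_\C=M_\C\circ D=D$ because $D$ is open.
\end{pf}

\section{The other Hermitian symmetric spaces}

Let now $M=K/L$ be any irreducible compact Hermitian symmetric space, and let $p$ be its rank. We use the structure theory in \cite{FK90,Loo77}. Realize $M\subset M_\C$ as the adjoint orbits under $K$ and $K_\C$ of the element $P_0$ whose adjoint action has the eigenvalues $0,\pm1$ on $\mathfrak l_\C,\mathfrak p^\pm$. Let $\gamma_1>\ldots>\gamma_p$ be the strongly orthogonal roots, beginning with the highest root. The associated triples $(E_i,H_i,E_i^\dagger)$ give a homomorphism $Sl(2,\C)^p\to K_\C$. The element $\sum a_iH_i$ is dominant for $a_1\ge\ldots\ge a_p\ge0$.

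Our notation is translated as follows. The variables $X,Y$ lie in the eigenspaces of $\mathrm{ad}\,P$ for $-1$ and $1$. The trace becomes the invariant form with $(E_i,E_i^\dagger)=1$, and transposition becomes the Chevalley antiautomorphism. A diagonal matrix $a$ becomes $\sum a_iE_i$ or $\sum a_iE_i^\dagger$. Every element of $\mathfrak p^\pm$ is $L$-conjugate to such an element with $a\geq0$, which defines its singular values and the ball $\B$. On $\mathfrak p^+$ we put
\[
\delta_y=y_0\Ad\exp\Big(\frac12\sum_i\log(y_i/y_0)H_i\Big),
\]
and we carry this to $\mathfrak p^-$ by transposition. Each $K$-orbit in $M_\C$ contains exactly one point $P_0+\tan\theta$ with decreasing $\theta$, and Lassalle's theorem \cite{Las78} holds as before. This point is conjugate to $\Ad(e^{A_\tau})P_0$, where $A_\tau=\frac12\sum\tau_i(E_i+E_i^\dagger)$.

By \cite{FK90}, (F1) holds with the generic norm in place of $\det(1-wv)$ and with
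\[
t_\nu(s)=\prod_{(i,j)\in\nu}\Big(s+j-1-\frac{m_0}2(i-1)\Big),
\]
where $m_0$ is the multiplicity of the restricted roots $\frac12(\gamma_i\pm\gamma_j)$. Also (F2) holds on the Shilov boundary for $s=q:=\dim_\C M/p$. The $\Delta_\nu$ are the conical polynomials, which are bounded by $1$ on $\B$. By (F1) the series (\ref{star}) is given by the inverse of the Shapovalov pairing, so it is the star product of \cite{AL05}. Let $\Sigma$ be the set of zeros of the polynomials $t_\nu(-N)$.

\begin{theorem}
With these definitions, Proposition \ref{main} and its corollary hold for every irreducible compact Hermitian symmetric space.
\end{theorem}

\begin{pf}
Lemma \ref{convex} does not refer to $M$. The proof of Proposition \ref{main} changes only in the constant of the exponential bound. We go through the remaining places where matrices were used.

{\it The slices.} Lemma \ref{slice} follows by applying to $P_0-w$ the identity
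\[
\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\begin{pmatrix}1&-T\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\-T&1\end{pmatrix}\begin{pmatrix}\cos\theta&0\\0&1/\cos\theta\end{pmatrix}
\]
in $Sl(2,\C)^p$. The same identity with $-\psi$ in place of $\theta$ gives the formulas for $G'$ and $F'$ in Lemma \ref{sharp}, because $\exp\mathfrak p^-$ does not change the component $Q_+\in\mathfrak p^+$.

{\it The contractions.} We have $\delta_y\B\subset\B$ for $y\le1$ by the maximum principle in the variables $\sqrt{y_i}$, since $\delta_y$ is an isometry when they have modulus one. A M\"obius map of the unit disc into itself is a limit of maps $\varphi\circ(z\mapsto yz)\circ\varphi'$ with $\varphi,\varphi'\in SU(1,1)$ and $y<1$. As $SU(1,1)^p$ preserves $\B$, an element of $Sl(2,\C)^p$ whose factors map the disc into itself maps $\B$ into itself. This applies to $\Phi_y$ and $R$, whose factors are $1-y_i+y_iz$ and $x_iz/(1-(1-x_i)z)$. It replaces both uses of (\ref{contr}).

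{\it The three lines argument.} Let $|F|_b$ be the quadratic mean of $F$ over the $L$-orbit of $b$. For $F\in\Pol_\nu$ and $d_\nu=\dim\Pol_\nu$, Schur orthogonality gives $|F|_b=d_\nu^{-1/2}\|\mathrm{ev}_b\|\,|F|_1$, where the norm of the evaluation refers to $|\cdot|_1$. The case $b=1$ yields $\max_\B|F|\le d_\nu^{1/2}|F|_1$. Testing on $\Delta_\nu$ gives $\|\mathrm{ev}_b\|\ge\Delta_\nu(b)$. By dominance the positive operator $\delta_b$ has norm $\Delta_\nu(b)$ on $\Pol_\nu$. Hence $\max_\B|F\circ\delta_b|\le d_\nu|F|_b$.

For an arbitrary polynomial we have $|F_\nu|_b\le(1+\varepsilon)^{-|\nu|}|F|_{(1+\varepsilon)b}$. Since $d_\nu$ grows polynomially, $\max_\B|F\circ\delta_b|\le C_\varepsilon|F|_{(1+\varepsilon)b}$. Applying this to the powers of $F$ and then letting $\varepsilon\to0$ proves Lemma \ref{ball}.

{\it The bound (\ref{growth}).} The function $g_0(Q)=\Delta_l(2Q_+)$ is bounded by $1$ on $M=\Ad(L\cdot SU(2)^p)P_0$, because $2Q_+\in\B$ there. It is a lowest weight vector of weight $-\sum l_i\gamma_i$. Both $A_\tau$ and $-A_\tau$ are conjugate to the dominant element $\frac12\sum\tau_iH_i$. So the eigenvalues of $A_\tau$ in the representation generated by $g_0$ lie in $[-l\cdot\tau,l\cdot\tau]$. For $u\in K$ the function $\zeta\mapsto g_0(\Ad(ue^{\zeta A_\tau})P_0)$ thus has exponential type at most $l\cdot\tau$, and it is bounded by $1$ on the imaginary axis. By the Phragm\'en--Lindel\"of theorem its modulus at $\zeta=1$ is at most $e^{l\cdot\tau}$.

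{\it The integral (\ref{int}).} The leading $p\times p$ block becomes the Peirce $2$-space of $\sum E_i$. This is the complexification of a Euclidean Jordan algebra $J$ of rank $p$, and it has the same $t_\nu$. Formula (\ref{transl}) follows from the identity $\mathsf h(W+d,V)=\mathsf h(d,V)\,\mathsf h(W,V^d)$ for the generic norm $\mathsf h$ and the quasi-inverse $V^d=(V^{-1}-d)^{-1}$, see \cite{Loo77}. The group $U(p)$ becomes the Shilov boundary $\exp(iJ)$, and inverse and determinant are those of the Jordan algebra. The modulus of the determinant is again the product of the singular values, and $d\log\Delta_k(1)\,\Xi=\sum_jk_j(\Xi,E_j^\dagger)$. The asymptotic evaluation is therefore unchanged, with $\dim J$ in place of $p^2$.
\end{pf}

Two questions remain open here. Part (ii) of Proposition \ref{main} describes the limit $\lambda\to0$ from the half plane $\mathrm{Re}\,\lambda<0$, and we have not determined how far the asymptotic expansion extends towards the poles for given tubes. For flag manifolds which are not symmetric, the product is no longer diagonal in a multiplicity free decomposition, and we do not know what replaces the addition law (\ref{law}).

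\end{document}
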